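\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},nosep,leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}
\numberwithin{equation}{section}

\title{Degree conditions for tilings in uniform hypergraphs\\ and the Stringer bound}
\author{Claude}
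\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the complete $r$-partite $r$-graph with parts of sizes $a_1\le\dots\le a_r$, and let $m=a_1+\dots+a_r$.
For all $1\le d<r$ and $0<\beta\le1/m$, we show that the relative minimum $d$-degree needed to force $(\beta-o(1))n$ disjoint copies of $K$ in an $n$-vertex $r$-graph is
\[
\max_{1\le j\le r-d}\bP\bigl(\Bin(r-d,\beta(a_1+\dots+a_j))\ge j\bigr).
\]
This settles the analogue of Koml\'os's tiling theorem for complete partite hypergraphs in every uniformity and for every type of degree. It also gives the threshold for perfect $K$-tilings for a large class of $K$, including all balanced ones.
The proof passes to the threshold hypergraph of a fractional cover and applies a new sharp tail inequality for weighted sums of order statistics.
The same inequality shows that the Stringer bound, used in auditing since 1963, is a valid confidence bound for every distribution, every sample size and every confidence level of at least $75\%$.
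\end{abstract}

\section{Introduction}\label{sec-intro}

Let $r\ge2$. An \emph{$r$-graph} $\cH$ consists of a vertex set $V(\cH)$ and a family of $r$-subsets of it, called \emph{edges}. We use $\cH$ for this family as well, and $\cH[Y]$ for the $r$-graph induced on $Y$. For $0\le d\le r-1$, the \emph{minimum $d$-degree} $\delta_d(\cH)$ is the largest integer $D$ such that every $d$-set of vertices lies in at least $D$ edges. Thus $\delta_0(\cH)=|\cH|$. We put $[n]=\{1,\dots,n\}$.

Fix positive integers $a_1\le\dots\le a_r$, and set $A_j=a_1+\dots+a_j$, $A_0=0$ and $m=A_r$. Throughout, $K=K(a_1,\dots,a_r)$ is the \emph{complete $r$-partite $r$-graph} with parts of these sizes. Its edges are the sets with one vertex in each part. A \emph{$K$-tiling} of $\cH$ is a collection of vertex-disjoint copies of $K$ in $\cH$, and it is \emph{perfect} if it covers $V(\cH)$. The largest number of copies in a $K$-tiling is denoted by $\nu_K(\cH)$. When $a_r=1$, a $K$-tiling is a matching.

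We write $\Bin(k,t)$ for a binomial random variable, and put
\[
b_{k,\ell}(t)=\bP\bigl(\Bin(k,t)<\ell\bigr)\qquad(1\le\ell\le k,\ 0\le t\le1),
\]
with $b_{k,\ell}(t)=0$ for $t>1$. The order statistics of $X_1,\dots,X_k$ are $X_{(1)}\le\dots\le X_{(k)}$. For $0\le d\le r-1$ and $0<\beta\le1/m$, define
\[
\tau_d(K,\beta)=\max_{1\le j\le r-d}\bP\bigl(\Bin(r-d,\beta A_j)\ge j\bigr).
\]

For graphs, Koml\'os~\cite{Komlos} found the asymptotic minimum degree that forces a tiling of a given linear size, and K\"uhn and Osthus~\cite{KO} settled the perfect case. For hypergraphs, even matchings resisted for a long time; see the survey~\cite{Zhao}. Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} reduced the matching problem to a tail bound for sums of independent random variables. The required bound, Feige's inequality, was proved in 2026 by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{Fu} and by Nie and Wei~\cite{NW}, on the basis of a theorem of Vlassis and Thomas~\cite{VT}. Ling~\cite{Ling} then proved the more general conjecture of Samuels. The exact $d$-degree thresholds for perfect matchings were obtained by Han, Lu, Wang and Yuan~\cite{HLWY}, and Ore-degree versions were studied by Guo, Kan, Lu and Yuan~\cite{GKLY} and by Wei and Xu~\cite{WX}.

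Less is known when $K$ has more than one edge. Mycroft~\cite{Mycroft} determined the asymptotic codegree threshold ($d=r-1$) for perfect $K$-tilings. Han, Zang and Zhao~\cite{HZZ} did the same for $r=3$ and $d=1$. Lang~\cite{Lang} showed that such problems split into a space problem, a divisibility problem and a covering problem, and used this to extend the earlier results. To our knowledge, for a general $K$ the space problem has been solved only when $r-d\le2$, where the link of a $d$-set is a vertex set or a graph. It reads as follows.

\begin{problem}\label{prob}
Let $1\le d\le r-1$ and $0<\beta\le1/m$. Which minimum $d$-degree forces $(\beta-o(1))n$ disjoint copies of $K$ in an $r$-graph on $n$ vertices?
\end{problem}

Our first result solves this problem asymptotically for all values of the parameters.

\begin{theorem}\label{thm-main}
Let $1\le d\le r-1$, $0<\beta\le1/m$ and $\gamma>0$. If $n$ is sufficiently large and $\cH$ is an $n$-vertex $r$-graph with
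$\delta_d(\cH)\ge(\tau_d(K,\beta)+\gamma)\binom{n-d}{r-d}$,
then $\nu_K(\cH)\ge(\beta-\gamma)n$.
\end{theorem}

The constant $\tau_d(K,\beta)$ cannot be lowered; see Lemma~\ref{lem-space}. The intermediate values of $j$ in its definition matter. For example, take $K=K(1,2,\dots,2)$, $d=1$, $\beta=1/m$ and let $r\to\infty$. The terms with $j=1$ and $j=r-1$ tend to $1-e^{-1/2}$ and $e^{-1}$, while the term with $j=\lfloor r/2\rfloor$ tends to $1/2$. For perfect tilings we obtain the following.

\begin{theorem}\label{thm-perfect}
Let $1\le d\le r-1$ and $\gamma>0$. If $n$ is a sufficiently large multiple of $m$ and $\cH$ is an $n$-vertex $r$-graph with
\[
\delta_d(\cH)\ge\bigl(\max\{1/2,\tau_d(K,1/m)\}+\gamma\bigr)\binom{n-d}{r-d},
\]
then $\cH$ has a perfect $K$-tiling.
\end{theorem}

This constant is optimal if $\tau_d(K,1/m)\ge1/2$, if $\gcd(a_1,\dots,a_r)>1$, or if all $a_j$ are odd. In particular, it is optimal whenever $a_1=\dots=a_r$.

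We follow the scheme of Wei and Xu~\cite[Lemma~3.1]{WX}, which goes back to~\cite{AFHRRS}. One takes an optimal fractional cover, enlarges the hypergraph to the shifted hypergraph defined by the cover weights, and examines the degrees of the lightest vertices. For matchings, an edge of the enlarged hypergraph is defined by a plain sum of weights, so Feige's inequality applies. For tilings, the coefficient of a weight depends on its rank in the edge. We therefore need the next inequality, which is the main new ingredient.

\begin{theorem}\label{thm-order}
Let $0<q_1<\dots<q_k<q_{k+1}=1$, and suppose that $q_\ell/\ell$ is nonincreasing for $1\le\ell\le k+1$. If $X_1,\dots,X_k$ are independent nonnegative random variables with means at most $\mu$, where $\mu>0$, then
\[
\bP\Bigl(\sum_{\ell=1}^k(q_{\ell+1}-q_\ell)X_{(\ell)}\ge\mu\Bigr)\le\max_{1\le\ell\le k}b_{k,\ell}(q_\ell).
\]
\end{theorem}

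Equality holds when each $X_i$ is $0$ with probability $q_\ell$ and $\mu/(1-q_\ell)$ otherwise, where $\ell$ attains the maximum. The choice $q_\ell=\ell/(k+1)$ corresponds to Feige's inequality.

Theorem~\ref{thm-order} also bears on an old question in statistics. Let $T_1,\dots,T_k$ be an independent sample from a distribution on $[0,1]$, and let $0<\alpha<1$. Define $q_\ell$ by $b_{k,\ell}(q_\ell)=\alpha$ for $\ell\in[k]$, and put $q_{k+1}=1$. These are the Clopper--Pearson upper limits. The \emph{Stringer bound}~\cite{Stringer} for the mean is
\[
S_\alpha=q_1+\sum_{\ell=1}^k(q_{\ell+1}-q_\ell)T_{(k+1-\ell)}.
\]
It is a standard tool in audit sampling, usually with $\alpha=0.05$ or $0.1$, but it was introduced without a proof of validity.

\begin{conjecture}[see \cite{Bickel,PvZ}]\label{conj-stringer}
If $0<\alpha\le1/2$, then $\bP(S_\alpha\ge\bE T_1)\ge1-\alpha$ for every $k$ and every distribution on $[0,1]$.
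\end{conjecture}

Bickel~\cite{Bickel} verified this for two-point distributions and studied large samples. Pap and van Zuijlen~\cite{PvZ} showed that the bound is asymptotically valid for $\alpha\le1/2$, and not in general for $\alpha>1/2$. We know of no earlier proof, at any level, that covers all sample sizes and all distributions.

\begin{theorem}\label{thm-stringer}
Conjecture~\ref{conj-stringer} holds for $0<\alpha\le1/4$.
\end{theorem}

This includes the levels $90\%$, $95\%$ and $99\%$. We do not settle the range $1/4<\alpha\le1/2$.

We prove Theorem~\ref{thm-order} by comparison with Gaffke's statistic~\cite{Gaffke}, whose validity is the theorem of Vlassis and Thomas. This is the route of~\cite{Fu,NW}, and we make no claim to the idea of such a comparison. It leads to an extremal problem for linear combinations of exponential variables. Lagrange multipliers and unimodality were applied to problems of that kind in~\cite{BDHP,SB,RSY}. The new step is Lemma~\ref{lem-key}, a second optimization that prescribes only a ratio of two densities.

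Section~\ref{sec-prelim} collects the quoted results and three analytic lemmas. Theorem~\ref{thm-order} is proved in Section~\ref{sec-order}, the two tiling theorems in Section~\ref{sec-tiling}, and Theorem~\ref{thm-stringer} in Section~\ref{sec-stringer}. Section~\ref{sec-conclude} contains the extremal constructions, a result for $d=0$, and a question.

\section{Preliminaries}\label{sec-prelim}

The letters $E,E_0,E_1,\dots$ denote independent exponential variables of mean one. We begin with the probabilistic results that we quote.

\begin{theorem}[\cite{VT}]\label{thm-vt}
For $x\in[0,\infty)^k$, let $\Gamma(x)=\bP(x_1E_1+\dots+x_kE_k\le E_0+E_1+\dots+E_k)$. If $X=(X_1,\dots,X_k)$ has independent nonnegative entries with means at most $1$, then $\bP(\Gamma(X)\le\alpha)\le\alpha$ for every $\alpha\in[0,1]$.
\end{theorem}

\begin{lemma}\label{lem-binomial}
The following hold.
\begin{enumerate}
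\item \textup{(\cite{Hoeffding})} If $Y$ is a sum of $k$ independent $\{0,1\}$-valued variables and $\ell$ is an integer with $1\le\ell\le\bE Y$, then $\bP(Y<\ell)\le b_{k,\ell}(\bE Y/k)$.
\item \textup{(\cite{GM})} If $t>1/k$, then $\bP(\Bin(k,t)\ge kt)>1/4$.
\end{enumerate}
\end{lemma}

The next two facts are classical. The first follows from the total positivity of P\'olya frequency functions~\cite{Karlin}. The second is Descartes' rule of signs for Laplace transforms~\cite[Part~V]{PS}. Zero values are ignored when sign changes are counted.

\begin{lemma}\label{lem-signs}
The following hold.
\begin{enumerate}
\item Let $f$ be the density of a nonzero linear combination of $E_1,\dots,E_N$. Then $f$ is log-concave, and every linear combination of three translates of $f$ has at most two sign changes.
\item Let $h$ be continuous on $[0,\infty)$, of polynomial growth and not identically zero. The number of zeros of $\int_0^\infty h(x)e^{-\sigma x}\,dx$ with $\sigma>0$, counted with multiplicity, is at most the number of sign changes of $h$.
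\end{enumerate}
\end{lemma}

We need three standard tools for hypergraphs. For disjoint sets $V_1,\dots,V_r$, the \emph{density} of $(V_1,\dots,V_r)$ is the proportion of tuples in $V_1\times\dots\times V_r$ that form edges. The tuple is \emph{$\varepsilon$-regular} if the density changes by at most $\varepsilon$ whenever each $V_j$ is replaced by a subset of size at least $\varepsilon|V_j|$.

\begin{lemma}[weak regularity lemma, \cite{Chung}]\label{lem-reg}
For all $\varepsilon>0$ and $t_0$ there is $t_1$ such that every sufficiently large $n$-vertex $r$-graph has a vertex partition $V_0,V_1,\dots,V_t$ with $t_0\le t\le t_1$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_t|$, in which at most $\varepsilon\binom tr$ of the $r$-subsets of $[t]$ index a tuple that is not $\varepsilon$-regular.
\end{lemma}

\begin{lemma}[Erd\H{o}s's box theorem \cite{Erdos}, counting form]\label{lem-box}
For every $c>0$ there is $c'>0$ such that the following holds for large $L$. If $|U_j|\le L$ for all $j\in[r]$ and $\mathcal G\subseteq U_1\times\dots\times U_r$ has at least $cL^r$ elements, then $\mathcal G$ contains at least $c'L^m$ sets $B_1\times\dots\times B_r$ with $|B_j|=a_j$ for all $j$.
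\end{lemma}

\begin{lemma}[\cite{LM}]\label{lem-absorb}
For all $\eta,\varepsilon>0$ there is $\xi>0$ such that the following holds for large $n$. Let $\cH$ be an $n$-vertex $r$-graph. Suppose that for any two vertices $x,y$ there are at least $\eta n^{2m-1}$ sets $T$ of size $2m-1$ such that $\cH[T\cup\{x\}]$ and $\cH[T\cup\{y\}]$ have perfect $K$-tilings. Then there is a vertex set $A$ with $|A|\le\varepsilon n$ such that $\cH[A\cup W]$ has a perfect $K$-tiling for every vertex set $W$ disjoint from $A$ with $|W|\le\xi n$ and $m\mid|W|$.
\end{lemma}

We now introduce the functions used in Section~\ref{sec-order}. For a function $g$, put $g[s,t]=(g(s)-g(t))/(s-t)$ when $s\ne t$, and $g[s,s]=g'(s)$.

\begin{definition}
Let $\cO_N$ be the set of vectors $z\in\mathbb R^N$ that have both a positive and a negative entry. For $z\in\cO_N$, let $f_z$ be the density of $z_1E_1+\dots+z_NE_N$, and define
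\[
\Phi(z)=\bP(z_1E_1+\dots+z_NE_N\le0),\qquad \varphi_z(s)=\bE f_z(-sE)\quad(s\in\mathbb R).
\]
We omit the subscript $z$ when it is clear, and write $\partial_i$ for $\partial/\partial z_i$.
\end{definition}

The functions $f_z$ and $\varphi_z$ are positive everywhere. Permuting the entries of $z$, or deleting a zero entry, changes neither $\Phi(z)$ nor $\varphi_z$.

\begin{lemma}\label{lem-calculus}
The function $\varphi_z(s)$ is continuous on $\cO_N\times\mathbb R$, and is smooth in those of the variables $z_1,\dots,z_N,s$ that are nonzero. Moreover:
\begin{enumerate}
\item $\partial_i\Phi(z)=-\varphi(z_i)$ for all $i$, and $\partial_i\varphi_z(s)=\varphi[s,z_i]$ if $z_i\ne0$;
\item $\sum_iz_i\varphi(z_i)=0$ and $\sum_i\varphi(z_i)=(N-1)\varphi(0)$;
\item if no entry of $z$ is zero, then $\varphi(s)+s\varphi'(s)+\sum_iz_i\varphi[s,z_i]=0$ for all $s$, where the middle term is omitted for $s=0$;
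\item $|s|\varphi(s)$ has positive limits as $s\to\infty$ and as $s\to-\infty$;
\item if $z$ has $\ell$ entries equal to $-1$ and $N-\ell$ entries equal to $v>0$, and $t=v/(1+v)$, then $\Phi(z)=b_{N-1,\ell}(t)$ and $\varphi(-1)/\varphi(0)=(N-1)t/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The characteristic function $\widehat f(t)=\prod_j(1-\mathrm itz_j)^{-1}$ is $O(t^{-2})$, locally uniformly on $\cO_N$. By the inversion formulas,
\[
\Phi(z)=\frac12-\frac1\pi\int_0^\infty\frac{\operatorname{Im}\widehat f(t)}t\,dt,\qquad
\varphi(s)=\frac1{2\pi}\int_{\mathbb R}\frac{\widehat f(t)}{1-\mathrm its}\,dt.
\]
Differentiation in $z_j$ multiplies $\widehat f(t)$ by $\mathrm it/(1-\mathrm itz_j)$, which has modulus at most $\min\{|t|,1/|z_j|\}$. Differentiation in $s$ acts on the second integrand in the same way. Dominated convergence now gives the continuity, the smoothness and (i).

The function $\Phi$ is homogeneous of degree $0$, and $\varphi_z(s)$ is homogeneous of degree $-1$ in $(z,s)$. Euler's identity gives the first part of (ii), and also (iii). Applied at $s=0$ to the nonzero entries of $z$, it gives $\sum_i(\varphi(z_i)-\varphi(0))=-\varphi(0)$, which is the second part of (ii).

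For $s>0$ we have $s\varphi(s)=\int_0^\infty f(-x)e^{-x/s}\,dx$, which tends to $\Phi(z)$. Likewise $|s|\varphi(s)\to1-\Phi(z)$ as $s\to-\infty$. This proves (iv).

In (v), $\Phi(z)$ is the probability that $(E_1+\dots+E_\ell)/(E_1+\dots+E_N)\ge t$. This ratio is distributed as the $\ell$th smallest of $N-1$ independent uniform points of $[0,1]$, so $\Phi(z)=b_{N-1,\ell}(t)$. Eliminating $\varphi(v)$ from the two identities in (ii) gives $\ell\varphi(-1)(1+1/v)=(N-1)\varphi(0)$.
\end{proof}

In the next two proofs we use $f_1(x)=\int_0^xf$ and $f_2(x)=\int_0^xf_1$. Integration by parts gives
\begin{equation}\label{eq-parts}
\bE f_1(-sE)=-s\varphi(s),\qquad\bE f_2(-sE)=s^2\varphi(s).
\end{equation}

\begin{lemma}\label{lem-linear}
Let $z\in\cO_N$, $\rho=\varphi(-1)/\varphi(0)$ and $Q(s)=\rho+(\rho-1)s$. Then $Q(s)\varphi(s)<\varphi(-1)$ for all $s>0$.
\end{lemma}
\begin{proof}
Let $h=\rho f-(\rho-1)f_1-\varphi(-1)$. By \eqref{eq-parts}, $\bE h(-sE)=Q(s)\varphi(s)-\varphi(-1)$. Taking $s=0$ and $s=-1$ gives $h(0)=0$ and $\bE h(E)=0$. Away from the origin, $h'=fg$ with $g=\rho f'/f-\rho+1$. The function $g$ is nonincreasing by log-concavity. It is not constant, since no exponential function is a density on $\mathbb R$.

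If $g$ were negative somewhere on $(-\infty,0)$, or identically zero there, then on $(0,\infty)$ it would be nonpositive and not identically zero. This would give $\bE h(E)<0$. Hence on $(-\infty,0)$ the function $g$ is nonnegative and not identically zero. It follows that $\bE h(-sE)<0$ for $s>0$.
\end{proof}

\begin{lemma}\label{lem-four}
Let $N\ge3$, and let $z\in\cO_N$ have no zero entry. If $P$ is a real polynomial of degree exactly two and $\lambda\in\mathbb R$, then $P\varphi-\lambda$ has at most four real zeros. Here a zero at the origin is counted once, and all other zeros are counted with multiplicity.
\end{lemma}
\begin{proof}
Since $\widehat f(t)=O(|t|^{-3})$, the density $f$ is continuously differentiable. On each of the two half-lines it is a finite sum of products of polynomials and decaying exponentials. Write $P(s)=p_0+p_1s+p_2s^2$ and put $h=p_0f-p_1f_1+p_2f_2-\lambda$. By \eqref{eq-parts},
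\[
P(s)\varphi(s)-\lambda=\bE h(-sE).
\]
The left side is unbounded in both directions by Lemma~\ref{lem-calculus}~(iv). So $h$ vanishes identically on neither half-line, and therefore on no interval. At $s=0$ the left side equals $h(0)$. By Lemma~\ref{lem-signs}~(ii), applied to each half-line with $\sigma=1/|s|$, it suffices to show that $h$ has at most four distinct zeros.

Suppose that $h$ has five distinct zeros. Then $h'$ changes sign inside each of the four intervals between them. Hence $h''=p_0f''-p_1f'+p_2f$ takes nonzero values of alternating signs at four points different from the origin. Replace $f'$ and $f''$ by central difference quotients with a small step $\varepsilon$. The result is a linear combination of $f(x-\varepsilon)$, $f(x)$ and $f(x+\varepsilon)$ with at least three sign changes, contrary to Lemma~\ref{lem-signs}~(i).
\end{proof}

\section{Proof of Theorem~\ref{thm-order}}\label{sec-order}

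We maximize $\Phi$ twice. The first maximization is over ordered vectors in a hyperplane, and it determines the ratio $\varphi(-1)/\varphi(0)$ at the optimum. In the second, we drop the hyperplane and keep only this ratio.

\begin{lemma}\label{lem-outer}
Let $w\in\mathbb R^N$ have positive entries with sum $1$. Let $y\in\cO_N$ satisfy $y_1\le\dots\le y_N$ and $\langle w,y\rangle\ge0$. Then there is $z\in\cO_N$ with $-1=z_1\le\dots\le z_N$ such that
\begin{enumerate}
\item $z_i=z_{i+1}$ whenever $y_i=y_{i+1}$;
\item $\Phi(z)\ge\Phi(y)$, with strict inequality if $\langle w,y\rangle>0$;
\item if exactly $j$ entries of $z$ equal $-1$, then $\varphi_z(-1)/\varphi_z(0)=(N-1)(w_1+\dots+w_j)/j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of nondecreasing vectors $z$ satisfying (i), $z_1=-1$ and $\langle w,z\rangle=0$. It is a compact subset of $\cO_N$. Subtracting $\langle w,y\rangle$ from every entry of $y$ gives a positive multiple of a member of $\mathcal C$. Since $\Phi$ is strictly decreasing in each entry, a maximizer $z$ of $\Phi$ on $\mathcal C$ satisfies (ii).

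Partition $[N]$ into the maximal blocks on which $z$ is constant. Every vector close to $z$ that is constant on these blocks and orthogonal to $w$ is a positive multiple of a member of $\mathcal C$. By the Lagrange multiplier rule and Lemma~\ref{lem-calculus}~(i), there is $\lambda$ with $\sum_{i\in I}\varphi_z(z_i)=\lambda\sum_{i\in I}w_i$ for every block $I$. Summing over the blocks gives $\lambda=(N-1)\varphi_z(0)$. The equation for the first block is then (iii).
\end{proof}

For $1\le j<N$ and $\rho>0$, let $\cZ(N,j,\rho)$ be the set of vectors $z\in\cO_N\cap[-1,\infty)^N$ that have at least $j$ entries equal to $-1$ and satisfy $\varphi_z(-1)\ge\rho\varphi_z(0)$.

\begin{lemma}\label{lem-key}
Every $z\in\cZ(N,j,\rho)$ satisfies
\begin{equation}\label{eq-key}
\Phi(z)\le\max_{j\le\ell\le N-1}b_{N-1,\ell}\Bigl(\frac{\ell\rho}{N-1}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
If the entries of $z$ take only two values, then \eqref{eq-key} follows from Lemma~\ref{lem-calculus}~(v), because $b_{N-1,\ell}$ is nonincreasing. This covers $N=j+1$. We proceed by induction on $N$. Write $\cZ=\cZ(N,j,\rho)$ and assume that $\cZ\ne\emptyset$.

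We first check that $\Phi$ attains its maximum on $\cZ$. Let $v$ be the largest entry of some $z\in\cZ$. By Lemma~\ref{lem-calculus}~(ii),
\[
\rho\varphi(0)\le\varphi(-1)\le\sum_{i:\,z_i>0}z_i\varphi(z_i)\le v(N-1)\varphi(0),
\]
so $v\ge\rho/(N-1)$. Also $0<\Phi(z)\le\bP(vE_1\le E_2+\dots+E_N)$, and the right side tends to zero as $v\to\infty$. Thus a maximizing sequence has a subsequence converging to a point of $\cZ$.

Suppose that the maximum exceeds the right side of \eqref{eq-key}.

\begin{claim}\label{clm-three}
Some maximizer $z$ consists of $\ell\ge j$ entries $-1$, one entry $u$ and $N-\ell-1\ge1$ entries $v$, where $-1<u<v$, and satisfies $\varphi(-1)=\rho\varphi(0)$ and $\varphi(u)>\varphi(-1)$.
\end{claim}
\noindent\textbf{Proof of Claim~\ref{clm-three}.}
Take any maximizer $z$. Its entries take at least three values. We have $\varphi(-1)=\rho\varphi(0)$, since otherwise a small decrease of the largest entry would increase $\Phi$ without leaving $\cZ$.

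\medskip\noindent\textbf{Case 1.} Some entry of $z$ is zero.

Deleting that entry leaves a member of $\cZ(N-1,j,\rho)$. By induction, $\Phi(z)\le b_{N-2,\ell}(t)$ for some $j\le\ell\le N-2$, where $t=\ell\rho/(N-2)$. Here $t<1$ because $\Phi(z)>0$. If $\rho\ge1$, apply Lemma~\ref{lem-binomial}~(i) to $\Bin(N-2,t)$, regarded as a sum of $N-1$ variables of which one is zero. This gives \eqref{eq-key}, contrary to our supposition. Hence $\rho<1$. Now take the vector of the form described in the claim with $u=0$ and $v=t/(1-t)$. By Lemma~\ref{lem-calculus}~(v), it satisfies $\varphi(-1)=\rho\varphi(0)$ and $\Phi=b_{N-2,\ell}(t)$. So it is a maximizer, and $\varphi(u)=\varphi(0)>\varphi(-1)$.

\medskip\noindent\textbf{Case 2.} No entry of $z$ is zero.

Call an entry \emph{free} if it exceeds $-1$, and let $v>0$ be the largest entry. When only the free entries vary, $z$ is a local maximum of $\Phi$ subject to $C(z)=0$, where $C(z)=\varphi_z(-1)-\rho\varphi_z(0)$. Both functions are smooth near $z$. We have $\partial_iC=\psi(z_i)$, where $\psi(s)=\varphi[s,-1]-\rho\varphi[s,0]$. With $Q$ as in Lemma~\ref{lem-linear}, the equation $C(z)=0$ gives
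\[
s(s+1)\psi(s)=\varphi(-1)-Q(s)\varphi(s).
\]
That lemma shows that $\psi(v)>0$, so the constraint has a nonzero gradient. Hence there is a multiplier $\kappa$ such that $\Lambda=-\varphi+\kappa\psi$ vanishes at all free entries, and $\kappa=\varphi(v)/\psi(v)>0$. Put
\[
P(s)=s(s+1)+\kappa Q(s),\qquad\lambda=\kappa\varphi(-1)>0,\qquad G=P\varphi-\lambda.
\]
Then $G(s)=-s(s+1)\Lambda(s)$, and $G$ vanishes at $-1$, at $0$ and at every free entry. By Lemma~\ref{lem-four}, the free entries take exactly two values $u<v$. Moreover, the zeros $-1,u,v$ of $G$ are simple, and its only other zero is $0$. Since $G(s)\to+\infty$ as $s\to\pm\infty$, the function $G$ must also change sign at $0$. So $G(s)$ has the sign of $(s+1)s(s-u)(s-v)$. In particular,
\begin{equation}\label{eq-signs}
G'(-1)<0,\qquad uG'(u)<0,\qquad\Lambda'(u)>0.
\end{equation}

By Lemma~\ref{lem-calculus}~(i), the Hessian of $\Phi+\kappa C$ has entry $\Lambda[z_i,z_{i'}]$ in position $(i,i')$ for $i\ne i'$, and entry $2\Lambda'(z_i)$ in position $(i,i)$. Suppose that $z_i=z_{i'}=u$ with $i\ne i'$. The difference of the two coordinate vectors is then tangent to the constraint, and the Hessian form takes the value $2\Lambda'(u)>0$ on it. This is impossible at a constrained local maximum. Thus $u$ occurs exactly once. Let $\ell$ be the number of entries equal to $-1$.

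It remains to show that $\varphi(u)>\varphi(-1)$. Since $P\varphi=\lambda>0$ at both points, this is equivalent to $P(u)<P(-1)$. We first compute $G'$ at these points. The polynomial $P$ is monic, so $P[s,t]=s+t+P'(0)$. Also $G[s,t]=P(s)\varphi[s,t]+P[s,t]\varphi(t)$. Put $M=\sum_iz_i^2\varphi(z_i)$. Multiplying Lemma~\ref{lem-calculus}~(iii) by $P(s)$ and using $\sum_iz_i\varphi(z_i)=0$, we obtain
\[
P(s)\varphi(s)+sP(s)\varphi'(s)+\sum_iz_iG[s,z_i]-M=0.
\]
For $s=0$ this says that $M=\lambda$. If $s$ occurs exactly $e\ge1$ times among the entries of $z$, it then says that $P(s)\varphi'(s)=-eG'(s)$. As $G'=P'\varphi+P\varphi'$, it follows that
\begin{equation}\label{eq-slopes}
G'(-1)=\frac{P'(-1)\varphi(-1)}{\ell+1},\qquad G'(u)=\frac{P'(u)\varphi(u)}2.
\end{equation}

If $u>0$, then \eqref{eq-signs} and \eqref{eq-slopes} give $P'(u)<0$, and so $P(u)<P(-1)$ by convexity.

Let $u<0$, and suppose that $P(u)\ge P(-1)$, that is, $P'(u)\ge-P'(-1)$. By \eqref{eq-signs} and \eqref{eq-slopes}, $P'(-1)<0$. Since $2(1+u)=P'(u)-P'(-1)\ge-2P'(-1)$, the number
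\[
\varepsilon=\frac{-P'(-1)}{(\ell+1)(1+u)}
\]
lies in $(0,1/2]$. Hence $\widetilde P(s)=P(s)-\varepsilon(s+1)(s-u)$ is a quadratic with a positive leading coefficient. The function $\widetilde G=\widetilde P\varphi-\lambda$ vanishes at $-1$ and at $u$, and \eqref{eq-slopes} gives
\[
\widetilde G'(-1)=0,\qquad\widetilde G'(u)=\varphi(u)\Bigl(\frac{P'(u)}2+\frac{P'(-1)}{\ell+1}\Bigr)\ge0.
\]
Furthermore, $\widetilde G(0)=\varepsilon u\varphi(0)<0$, and $\widetilde G(s)\to+\infty$ as $s\to\infty$. Counting with multiplicity, $\widetilde G$ therefore has at least two zeros at $-1$, at least two in $[u,0)$, and at least one in $(0,\infty)$. This contradicts Lemma~\ref{lem-four}, and the claim is proved.

\medskip
Take $z$ as in Claim~\ref{clm-three}, with its entries in nondecreasing order, and put $c_i=\varphi(z_i)/((N-1)\varphi(0))$. By Lemma~\ref{lem-calculus}~(ii), the $c_i$ are positive, sum to $1$, and satisfy $\langle c,z\rangle=0$. By the claim,
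\[
c_1=\dots=c_\ell=\frac{\rho}{N-1}<c_{\ell+1}.
\]
So there is a vector $w$ with positive entries and sum $1$ such that $w_1=\dots=w_{\ell+1}=\rho/(N-1)$. For this vector,
\[
\langle w,z\rangle=\langle w-c,z\rangle=(c_{\ell+1}-w_{\ell+1})(v-u)>0.
\]
Lemma~\ref{lem-outer} now yields a vector $z'$ with $\Phi(z')>\Phi(z)$. By part (i) of that lemma, $z'$ has $\ell$ or $\ell+1$ entries equal to $-1$. In both cases part (iii) gives $\varphi_{z'}(-1)=\rho\varphi_{z'}(0)$. Thus $z'\in\cZ$, contrary to the maximality of $\Phi(z)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-order}}]
By scaling we may take $\mu=1$. Let $N=k+1$, $q_0=0$, $w_\ell=q_\ell-q_{\ell-1}$ for $\ell\in[N]$, and $\alpha=\max_{\ell\in[k]}b_{k,\ell}(q_\ell)$. By Theorem~\ref{thm-vt}, it is enough to prove that $\Gamma(x)\le\alpha$ for every $x\in[0,\infty)^k$ with $\sum_{\ell=1}^kw_{\ell+1}x_{(\ell)}\ge1$.

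Given such an $x$, put $y=(-1,x_{(1)}-1,\dots,x_{(k)}-1)$. Then $y$ is nondecreasing and $\langle w,y\rangle\ge0$, so $y\in\cO_N$. Also $\Gamma(x)=\Phi(y)$. Let $z$ and $j$ be given by Lemma~\ref{lem-outer}. Then $z\in\cZ(N,j,kq_j/j)$, and Lemma~\ref{lem-key} gives
\[
\Gamma(x)\le\Phi(z)\le\max_{j\le\ell\le k}b_{k,\ell}(\ell q_j/j).
\]
For $\ell\ge j$ we have $\ell q_j/j\ge q_\ell$ by hypothesis. Hence the right side is at most $\alpha$.
\end{proof}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-perfect}}\label{sec-tiling}

In this section $0\le d\le r-1$, $0<\beta\le1/m$, $k=r-d$ and $\tau=\tau_d(K,\beta)$. We call $(d,\beta)$ \emph{good} if
\begin{equation}\label{eq-good}
\bP\Bigl(\beta\sum_{j=1}^ka_jX_{(k+1-j)}\ge\mu\Bigr)\le\tau
\end{equation}
for all $\mu>0$ and all independent nonnegative $X_1,\dots,X_k$ with means at most $\mu$.

\begin{lemma}\label{lem-good}
The pair $(d,\beta)$ is good if $d\ge1$, or if $d=0$ and $\beta(m+a_r)\le1$.
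\end{lemma}
\begin{proof}
Put $q_\ell=1-\beta A_{k+1-\ell}$ for $\ell\in[k+1]$. The differences $q_{\ell+1}-q_\ell=\beta a_{k+1-\ell}$ are nonincreasing. Moreover $q_1\ge\beta a_k=q_2-q_1$. For $d=0$ this is the hypothesis, and for $d\ge1$ it follows from $q_1\ge\beta(m-A_k)\ge\beta a_{k+1}$. Hence $q_\ell/\ell$ is nonincreasing. With $j=k+1-\ell$ we have $b_{k,\ell}(q_\ell)=\bP(\Bin(k,\beta A_j)\ge j)$. So \eqref{eq-good} follows from Theorem~\ref{thm-order}.
\end{proof}

Let $\cR$ be an $r$-graph on $[t]$. A \emph{fractional $K$-tiling} of $\cR$ gives a weight $g(e)\ge0$ to each ordering $e=(e_1,\dots,e_r)$ of each edge, in such a way that $\sum_{j=1}^r\sum_{e:\,e_j=i}a_jg(e)\le1$ for every $i\in[t]$. Its \emph{size} is $\sum_eg(e)$.

\begin{lemma}\label{lem-cover}
Let $(d,\beta)$ be good and let $0<\eta<\beta$. Suppose that every fractional $K$-tiling of $\cR$ has size less than $(\beta-\eta)t$. Then there is $I\subseteq[t]$ with $|I|\ge\eta t$ such that
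$\bP(\{i_1,\dots,i_r\}\in\cR)\le\tau$,
where $i_1,\dots,i_k\in[t]$ and $i_{k+1},\dots,i_r\in I$ are chosen uniformly and independently.
\end{lemma}
\begin{proof}
By linear programming duality, there is $\omega:[t]\to[0,\infty)$ with average $\overline\omega<\beta-\eta$ such that
\begin{equation}\label{eq-cover}
a_1\omega(e_1)+\dots+a_r\omega(e_r)\ge1
\end{equation}
for every ordering $e$ of every edge. Relabel so that $\omega(1)\le\dots\le\omega(t)$. Let $p=\lceil\eta t\rceil$, $I=[p]$ and $\omega_0=\omega(p)$. At least $(1-\eta)t$ vertices have weight at least $\omega_0$. Hence $(1-\eta)\omega_0<\beta-\eta\le(1-\eta)\beta$, and so $\omega_0<\beta\le1/m$. Put $\mu=\beta(1-m\omega_0)>0$ and $X_j=\max\{\omega(i_j)-\omega_0,0\}$ for $j\in[k]$. Then
\[
\bE X_j\le\overline\omega-(1-\eta)\omega_0\le\beta-\omega_0\le\mu.
\]
Suppose that $\{i_1,\dots,i_r\}$ is an edge. Order it by listing $i_1,\dots,i_k$ from the heaviest to the lightest, followed by $i_{k+1},\dots,i_r$. Then \eqref{eq-cover} gives $\sum_{j=1}^ka_jX_{(k+1-j)}+m\omega_0\ge1$. This is the event in \eqref{eq-good}.
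\end{proof}

\begin{lemma}\label{lem-round}
Let $(d,\beta)$ be good and let $\gamma>0$. For large $n$, every $n$-vertex $r$-graph $\cH$ with $\delta_d(\cH)\ge(\tau+\gamma)\binom{n-d}{k}$ satisfies $\nu_K(\cH)\ge(\beta-\gamma)n$.
\end{lemma}
\begin{proof}
We may assume that $\gamma<\beta$. Let $\eta=\gamma/2$, and choose $\varepsilon>0$ and $1/t_0$ sufficiently small in terms of $r$ and $\gamma$. Take a partition $V_0,\dots,V_t$ from Lemma~\ref{lem-reg}, and write $L=|V_1|$. Let $\cR$ consist of the $r$-subsets of $[t]$ that index $\varepsilon$-regular tuples of density at least $\gamma/4$.

We show that $\cR$ has a fractional $K$-tiling of size at least $(\beta-\eta)t$. Suppose not, and take $I$ and $i_1,\dots,i_r$ as in Lemma~\ref{lem-cover}. Choose $v_j\in V_{i_j}$ uniformly and independently. Then $v_1,\dots,v_k$ are independent uniform vertices of $V(\cH)\setminus V_0$. Given any distinct $v_{k+1},\dots,v_r$, the set $\{v_1,\dots,v_r\}$ is therefore an edge of $\cH$ with probability at least $\tau+\gamma-r\varepsilon-o(1)$.

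Two of the indices $i_j$ coincide with probability at most $r^2/(\eta t)$. The indices are distinct and give an irregular tuple with probability at most $\varepsilon\eta^{-r}$. The probability that they give a tuple of density below $\gamma/4$ and that $\{v_1,\dots,v_r\}\in\cH$ is at most $\gamma/4$. Therefore
\[
\bP(\{i_1,\dots,i_r\}\in\cR)\ge\tau+\frac{3\gamma}4-r\varepsilon-\varepsilon\eta^{-r}-\frac{2r^2}{\eta t}-o(1)>\tau,
\]
a contradiction.

Let $g$ be a fractional $K$-tiling of size at least $(\beta-\eta)t$. For each ordered edge $e$, we greedily select $\lfloor(1-\varepsilon)g(e)L\rfloor$ copies of $K$ whose $j$th part lies in $V_{e_j}$ for every $j$, keeping all selected copies disjoint. At most $(1-\varepsilon)L$ vertices of each $V_i$ are ever used. By regularity, the unused parts of $V_{e_1},\dots,V_{e_r}$ always have density at least $\gamma/4-\varepsilon>0$, so Lemma~\ref{lem-box} supplies the next copy. In total we obtain at least $(1-\varepsilon)(\beta-\eta)tL-t^r\ge(\beta-\gamma)n$ copies.
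\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-main}}]
Combine Lemmas~\ref{lem-good} and~\ref{lem-round}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-perfect}}]
We first verify the hypothesis of Lemma~\ref{lem-absorb} by a standard common-link argument. Write $B=\binom{n-1}{r-1}$, and let $\mathcal L(x)$ be the family of $(r-1)$-sets that form an edge with the vertex $x$. By averaging, $\delta_1(\cH)\ge(1/2+\gamma)B$. So for large $n$, any two vertices $x,z$ satisfy
\[
|\mathcal L(x)\cap\mathcal L(z)|\ge(1+2\gamma)B-\binom n{r-1}\ge\gamma B.
\]
Call an $(r-1)$-set \emph{light} if it lies in fewer than $\gamma n/8$ edges. There are at most $(\gamma n/8)\binom n{r-1}\le\gamma nB/4$ pairs $(U,z)$ with $U$ light and $U\in\mathcal L(z)$. Hence there is a set $Z$ of at least $n/2$ vertices $z$ for which $\mathcal L(z)$ has at most $\gamma B/2$ light members.

Fix a vertex $x$ and a vertex $z\in Z\setminus\{x\}$. At least $\gamma B/2$ members of $\mathcal L(x)\cap\mathcal L(z)$ are not light. Thus there are at least $c_1n^r$ ordered edges $(v_1,\dots,v_r)$ avoiding $x$ and $z$ with $\{v_1,\dots,v_{r-1}\}\in\mathcal L(x)\cap\mathcal L(z)$. Here and below, $c_1,c_2,c_3>0$ depend only on $K$ and $\gamma$. Apply Lemma~\ref{lem-box} to these ordered edges, and delete one vertex of $B_r$ from each box. This gives at least $c_2n^{m-1}$ sets $S$ of size $m-1$ such that each of $S\cup\{x\}$ and $S\cup\{z\}$ spans a copy of $K$.

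Now let $x\ne y$. Choose $z\in Z\setminus\{x,y\}$, then such a set $S$ for $(x,z)$ that avoids $y$, and then such a set $S'$ for $(y,z)$ that avoids $S\cup\{x\}$. For $T=S\cup S'\cup\{z\}$, both $\cH[T\cup\{x\}]$ and $\cH[T\cup\{y\}]$ have perfect $K$-tilings. At least $c_3n^{2m-1}$ sets $T$ arise in this way.

Let $\xi$ and $A$ be given by Lemma~\ref{lem-absorb} with $\eta=c_3$ and $\varepsilon=\gamma/(4r)$. Deleting $A$ leaves an $r$-graph on $n'$ vertices with minimum $d$-degree at least $(\tau_d(K,1/m)+\gamma/2)\binom{n'-d}{r-d}$. By Theorem~\ref{thm-main}, applied with $\min\{\gamma/2,\xi/m\}$ in place of $\gamma$, it has a $K$-tiling that misses a set $W$ of at most $\xi n$ vertices. Since $m$ divides $n$ and $|A|$, it divides $|W|$. A perfect $K$-tiling of $\cH[A\cup W]$ completes the tiling.
\end{proof}

\section{Proof of Theorem~\ref{thm-stringer}}\label{sec-stringer}

We must show that the Clopper--Pearson limits satisfy the hypothesis of Theorem~\ref{thm-order}.

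\begin{lemma}\label{lem-monotone}
Let $k\ge2$ and $1/k\le x<1$. Put $B_\ell=b_{k,\ell}(\ell x)$ for all positive integers $\ell$ with $\ell x<1$. If $(\ell+1)x<1$ and $B_\ell\le1/4$, then $B_{\ell+1}\le B_\ell$.
\end{lemma}
\begin{proof}
We first treat $\ell=1$, so that $(1-x)^k\le1/4$. Let $u=x/(1-x)$, which lies in $[1/(k-1),1)$. Then
\[
\Bigl(\frac{1-2x}{(1-x)^2}\Bigr)^{k-1}=(1-u^2)^{k-1}\le\frac1{1+(k-1)u^2}\le\frac1{1+u}=1-x.
\]
Hence $(1-2x)^{k-1}\le(1-x)^{2k-1}\le(1-x)^{k-1}/4$. By convexity and the inequality of arithmetic and geometric means,
\[
\int_x^{2x}(1-t)^{k-1}\,dt\ge x(1-3x/2)^{k-1}\ge x\bigl((1-x)(1-2x)\bigr)^{(k-1)/2}\ge2x(1-2x)^{k-1}.
\]
Therefore $B_2-B_1=2kx(1-2x)^{k-1}-k\int_x^{2x}(1-t)^{k-1}\,dt\le0$.

\begin{claim}\label{clm-step}
If $(i+2)x<1$ and $B_{i+1}\le B_i$, then $B_{i+2}\le B_{i+1}$.
\end{claim}
\noindent\textbf{Proof of Claim~\ref{clm-step}.}
Since $-b_{k,i+1}'(t)=(k-i)\binom kit^i(1-t)^{k-i-1}$, we have
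\[
B_{i+1}-B_i=\binom ki\Bigl((ix)^i(1-ix)^{k-i}-(k-i)\int_{ix}^{(i+1)x}t^i(1-t)^{k-i-1}\,dt\Bigr).
\]
For $s\in[0,1]$, put $g_i(s)=(1+s/i)^i$ and $h_i(s)=(1-sx/(1-ix))^{k-i}$. The substitution $t=(i+s)x$ shows that $B_{i+1}\le B_i$ if and only if $-\int_0^1g_ih_i'\ge1$. For any smooth positive $h$ with $h(0)=1$, integration by parts gives
\begin{equation}\label{eq-equiv}
-\int_0^1g_ih'\ge1\quad\Longleftrightarrow\quad\int_0^1g_i'(s)\frac{h(s)}{h(1)}\,ds\ge g_i(1).
\end{equation}
The logarithmic derivative of $h_{i+1}/h_i$ is
\[
\frac{(k-i)x}{1-(i+s)x}-\frac{(k-i-1)x}{1-(i+1+s)x}.
\]
It has the sign of $1-(k+s)x$, so it is nonpositive. Thus $h_{i+1}(s)/h_{i+1}(1)\ge h_i(s)/h_i(1)$ on $[0,1]$. Using \eqref{eq-equiv} for $h_i$ and then for $h_{i+1}$, we get $-\int_0^1g_ih_{i+1}'\ge1$. Since $g_{i+1}\ge g_i$ and $h_{i+1}'\le0$, it follows that $-\int_0^1g_{i+1}h_{i+1}'\ge1$. This proves the claim.

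\medskip
Now suppose that $B_\ell\le1/4$ and $B_{\ell+1}>B_\ell$. Claim~\ref{clm-step} gives $B_1<B_2<\dots<B_{\ell+1}$. Then $B_1\le1/4$ and $B_2>B_1$, contrary to the first part of the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-stringer}}]
Clearly $0<q_1<\dots<q_k<1$. We show that $q_{\ell+1}/(\ell+1)\le q_\ell/\ell$ for all $\ell\in[k]$. For $\ell=k$ this holds because $q_k=(1-\alpha)^{1/k}\ge2^{-1/k}\ge k/(k+1)$.

Let $\ell<k$ and $x=q_\ell/\ell$. If $x<1/k$, then $Y=\Bin(k,1-q_\ell)$ has mean greater than $k-\ell\ge1$. Lemma~\ref{lem-binomial}~(ii) would then give $\alpha=\bP(Y>k-\ell)\ge\bP(Y\ge\bE Y)>1/4$. So $x\ge1/k$. If $(\ell+1)x\ge1$, then $q_{\ell+1}\le(\ell+1)x$ trivially. Otherwise Lemma~\ref{lem-monotone} gives $b_{k,\ell+1}((\ell+1)x)\le\alpha$, and again $q_{\ell+1}\le(\ell+1)x$.

If $\bE T_1=1$, then $S_\alpha=1$ almost surely. Otherwise put $X_i=1-T_i$ and $\mu=1-\bE T_1>0$. We have $1-S_\alpha=\sum_{\ell=1}^k(q_{\ell+1}-q_\ell)X_{(\ell)}$. Hence Theorem~\ref{thm-order} gives $\bP(S_\alpha\le\bE T_1)\le\alpha$.
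\end{proof}

\section{Concluding remarks}\label{sec-conclude}

The optimality statements in Section~\ref{sec-intro} rest on the usual space and parity constructions; compare~\cite{HZZ,Lang,Mycroft}. We include the short verifications.

\begin{lemma}\label{lem-space}
Let $0\le d\le r-1$ and $0<\beta\le1/m$.
\begin{enumerate}
\item There are $n$-vertex $r$-graphs $\cH$ with $\delta_d(\cH)\ge(\tau_d(K,\beta)-o(1))\binom{n-d}{r-d}$ and $\nu_K(\cH)<\beta n$.
\item If $\gcd(a_1,\dots,a_r)>1$ or all $a_j$ are odd, then there are $n$-vertex $r$-graphs $\cH$ with $\delta_d(\cH)\ge(1/2-o(1))\binom{n-d}{r-d}$ and no perfect $K$-tiling.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $j$ attain the maximum in $\tau_d(K,\beta)$, and fix a set $S$ of $\lceil\beta A_jn\rceil-1$ vertices. Let $\cH$ consist of the $r$-sets with at least $j$ vertices in $S$. It has the stated minimum $d$-degree. In any copy of $K$, at least $j$ parts lie inside $S$, since otherwise some edge of the copy has fewer than $j$ vertices in $S$. So each copy uses at least $A_j$ vertices of $S$, and $\nu_K(\cH)<\beta n$.

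For (ii), let $p=\gcd(a_1,\dots,a_r)$ if this exceeds $1$, and $p=2$ otherwise. Fix a set $S$ of $n/2+O(1)$ vertices with $p\nmid|S|$. Let $\cH$ consist of the $r$-sets with an even number of vertices in $S$. In any copy of $K$, each part lies inside $S$ or is disjoint from $S$, and an even number of parts lie inside $S$. Hence the number of vertices of the copy in $S$ is a multiple of $p$, and there is no perfect $K$-tiling.
\end{proof}

Since $\tau_d(K,\beta)$ is continuous in $\beta$, part (i) shows that Theorem~\ref{thm-main} fails with any smaller constant. It also shows, together with that theorem, that for $d\ge1$ and fixed $0<\beta<1/m$, the least minimum $d$-degree forcing $\lceil\beta n\rceil$ disjoint copies of $K$ is $(\tau_d(K,\beta)+o(1))\binom{n-d}{r-d}$.

For $d=0$, Lang~\cite{Lang} conjectured that the constructions in Lemma~\ref{lem-space}~(i) are asymptotically extremal. The conjecture fails for some partite graphs that are not complete~\cite{CLSW}. For complete bipartite graphs it is a theorem of Grosu and Hladk\'y~\cite{GH}. When $K$ is one edge, it is the asymptotic form of the Erd\H{o}s matching conjecture, proved by Cao, Liu and Zhang~\cite{CLZ} for $\beta\le1/(r+1)$ and by Chi, Sun and Wang~\cite{CSW} for all $\beta$. Our method proves it for every complete $r$-partite $K$, unless the tiling covers nearly all vertices.

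\begin{corollary}\label{cor-density}
Let $\beta>0$ satisfy $\beta m\le\max\{m/(m+a_r),\,4^{-1/r}\}$, and let $\gamma>0$. For large $n$, every $n$-vertex $r$-graph $\cH$ with $|\cH|\ge(\tau_0(K,\beta)+\gamma)\binom nr$ satisfies $\nu_K(\cH)\ge(\beta-\gamma)n$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem-good} and~\ref{lem-round}, it suffices to show that $(0,\beta)$ is good when $(\beta m)^r\le1/4$. Put $x=1-\beta m$. Then $x\ge1/r$, since $(1-1/r)^r\ge1/4$. For $\ell\in[r+1]$, let $q_\ell=1-\beta A_{r+1-\ell}$ and $q_\ell'=\min\{q_\ell,\ell x\}$. The sequence $(q_\ell')$ is strictly increasing and concave, with $q_1'=x$, $q_2'\le2x$ and $q_{r+1}'=1$. Hence $q_\ell'/\ell$ is nonincreasing. With $X_{(0)}=0$,
\[
\beta\sum_{j=1}^ra_jX_{(r+1-j)}=\sum_{\ell=1}^r(1-q_\ell)(X_{(\ell)}-X_{(\ell-1)})\le\sum_{\ell=1}^r(q_{\ell+1}'-q_\ell')X_{(\ell)}.
\]
For $\ell\in[r]$, Lemma~\ref{lem-monotone} gives $b_{r,\ell}(\ell x)\le b_{r,1}(x)=(\beta m)^r\le\tau_0(K,\beta)$. Also $b_{r,\ell}(q_\ell)\le\tau_0(K,\beta)$. So Theorem~\ref{thm-order}, applied to $(q_\ell')$, gives \eqref{eq-good}.
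\end{proof}

Three cases are left open. We do not know the perfect tiling threshold in general when $\tau_d(K,1/m)<1/2$ and Lemma~\ref{lem-space}~(ii) does not apply. There the divisibility and covering barriers of~\cite{HZZ,Mycroft} must be taken into account. In the other two cases the hypothesis of Theorem~\ref{thm-order} can fail.

\begin{question}
Does Corollary~\ref{cor-density} hold for all $0<\beta\le1/m$? Does Conjecture~\ref{conj-stringer} hold for $1/4<\alpha\le1/2$?
\end{question}

\section*{AI Declaration}
This paper, including its proofs, was produced by an AI model. None of the proofs relies on a computer calculation.

\end{document}
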